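\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\hcurl}{\widehat{curl}}

\begin{document}

\title{Regular cosmological bounces as attractors of inhomogeneous contraction\\ in a string motivated effective action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gravity coupled to a dilaton, an axion, a Ramond-Ramond scalar and radiation has regular homogeneous bouncing solutions when the dilatonic coupling is $\omega<-3/2$. It is shown here, for the full nonlinear equations and with no symmetry, that such bounces are selected by the dynamics when the spatial sections are compact and hyperbolic. The starting point is a small perturbation of the contracting Milne universe, which by itself is geodesically incomplete. The outcome is decided by the spatial mean of the velocity of the scalars. If this vector is not null, the perturbed universes are geodesically complete, with a dilaton bounded uniformly as the amplitude tends to zero, if and only if the vector lies in an explicit cone. When the dilaton is the only scalar, every perturbation direction outside one hyperplane bounces. After rescaling, the solutions converge to an exact Friedmann bounce, although the initial shear may exceed the negative energy by an arbitrarily large factor. No ekpyrotic phase is needed. Open sets of complete inhomogeneous bounces with an arbitrarily long radiation era are also obtained, the radiation being made of Maxwell fields.
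\end{abstract}

\maketitle

\section{Introduction}

The low energy limit of string theory supplements gravity with a dilaton, an axion and the fields of the Ramond-Ramond (RR) sector. It is natural to ask whether these fields can replace the initial singularity by a bounce. Fabris, Furtado, Peter and Pinto-Neto~\cite{FFPP} answered this question for Friedmann metrics with a radiation fluid. For flat or negatively curved sections and a dilatonic coupling $\omega<-3/2$, they found geodesically complete solutions in which the dilaton remains finite and positive. They call this range anomalous, and they obtain the value $\omega=-3$ from a twelve dimensional action.

These solutions assume exact homogeneity and isotropy, and contraction tends to destroy both. The negative energy that produces the bounce grows as the inverse sixth power of the scale factor, and so does the energy of homogeneous shear. The usual remedy is an ekpyrotic phase, driven by matter with pressure greater than its energy density~\cite{EWST}, whose isotropizing effect has now been proved nonlinearly~\cite{BGIO}. The action of Ref.~\cite{FFPP} contains no such matter.

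Later work on this class of models includes further homogeneous solutions~\cite{Galkina} and the Bianchi IX dynamics of a phantom field~\cite{Awad}. Bounces driven by negative energy fields have been studied in linear perturbation theory~\cite{PPN,AW} and numerically~\cite{Xue,Corman}. Ref.~\cite{Xue} shows that inhomogeneity and anisotropy can disrupt them. The closest rigorous results concern compact hyperbolic sections and matter with positive energy. The Milne universe is stable in the expanding direction, in vacuum~\cite{AM} and with Kaluza-Klein scalars and vectors~\cite{BFK}. Fajman and Urban~\cite{FU} proved that the singularity of a given Friedmann solution with a nonzero scalar field is stable. These theorems do not describe the collapse of data close to the vacuum, where the scalar field is itself only a part of the perturbation.

Here, that problem is solved for generic perturbation directions in the anomalous dilaton theory, and a sharp criterion is given when the other scalars are present. Perturb the contracting Milne universe by an amount $\varepsilon$, and let $q$ be the spatial mean of the time derivative of the scalars. Let $\lambda_1$ be the first nonzero eigenvalue of the Laplacian of the spatial section, and set
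\begin{equation}\label{mustar}
\mu_*=1+\sqrt{\max(0,1-\lambda_1)}<2 .
\end{equation}
We prove that a complete regular bounce occurs whenever $q$ points into an explicit cone and $|q|\geq\varepsilon^\alpha$, for any fixed $\alpha<2/\mu_*$ and small enough $\varepsilon$ (Theorem~\ref{th:main}). A typical perturbation has $|q|\sim\varepsilon$, so the condition on the size of $q$ holds generically. The cone cannot be enlarged among non-null directions (Theorem~\ref{th:iff}). The data are not assumed to be near a bouncing solution in relative terms: they are driven to one. We also recover the radiation era of Ref.~\cite{FFPP} for open sets of inhomogeneous data (Theorem~\ref{th:rad}).

The mechanism is a gap between growth rates. In Hubble units, $q$ grows as the inverse square of the scale factor, while all other modes grow essentially at most as its power $-\mu_*$. Two earlier observations point in this direction. Barrow and Kodama noted that compact hyperbolic sections admit no homogeneous anisotropy~\cite{BK}. Wesley, Steinhardt and Turok proposed to control chaos by using topology to remove zero modes~\cite{WST}.

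Section~II gives the field equations in a symmetric hyperbolic form. Section~III describes the homogeneous solutions, derives the estimates for the contracting and expanding phases, and deduces the theorems. Section~IV examines the role of the energy conditions, and Sec.~V contains the conclusions.

\section{The effective action}

With signature $(-,+,+,+)$, the Jordan frame Lagrangian is
\begin{equation}\label{L}
L=\sqrt{-\tilde g}\Big[\phi\tilde R-\omega\frac{(\partial\phi)^2}{\phi}-\frac{(\partial\Psi)^2}{\phi}-(\partial\xi)^2-\sum_{n=1}^N F_n^2\Big].
\end{equation}
Here $\phi>0$ is the dilaton, $\Psi$ the axion and $\xi$ the RR scalar, normalized as in the field equations of Ref.~\cite{FFPP}. In that work the radiation fluid represents isotropized Maxwell terms. We keep the Maxwell fields $F_n$ themselves. Their number $N\geq0$ is finite and arbitrary.

Introduce the Einstein frame metric $g=\phi\tilde g$, and set $\sigma=\ln\phi$ and $\psi=(\sigma,\Psi,\xi)\in\mathbb R^3$. The kinetic terms define the field space metric
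\begin{equation}
G=(\omega+\tfrac32)\,\dd\sigma^2+\ee^{-2\sigma}\dd\Psi^2+\ee^{-\sigma}\dd\xi^2 .
\end{equation}
Unless stated otherwise, $\omega+3/2=-\kappa^2$ with $\kappa>0$, so that $G$ is Lorentzian. The field equations are
\begin{gather}
R_{\mu\nu}=G(\partial_\mu\psi,\partial_\nu\psi)+2\sum_n\Big(F_{n\,\mu\rho}F_{n\,\nu}{}^{\rho}-\tfrac14 g_{\mu\nu}F_n^2\Big),\label{einstein}\\
\Box\psi+g^{\mu\nu}\Upsilon_\psi(\partial_\mu\psi,\partial_\nu\psi)=0,\qquad \dd F_n=\dd{*F_n}=0,
\end{gather}
where $\Upsilon$ denotes the Christoffel symbols of $G$. They are invariant under constant rescalings $g\to c^2g$, $F_n\to cF_n$. Smooth data obeying the constraints have a unique maximal globally hyperbolic development~\cite{CB}. The signature of $G$ plays no role in this statement, because $G$ enters only the lower order terms of the wave gauge system.

The spatial section $\Sigma$ is any closed, connected, oriented three-manifold with a metric $\gamma$ of curvature $-1$. We write $D$ for its connection, $\Delta\geq0$ for its Hodge Laplacian, $\langle\cdot\rangle$ for the spatial mean, and $\|\cdot\|_s$ for the $H^s$ norm. Field space components are measured with the Euclidean norm of $\mathbb R^3$, except that $|q|$ means $|G(q,q)|^{1/2}$. The index $n$ is summed in $\ell^2$. The symbol $\lesssim$ hides constants that never depend on $N$ or on the initial time.

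\subsection{Evolution equations}

We use Gaussian coordinates, $g=-\dd t^2+h$, with $K=\frac12\partial_th$. Let $e_I$ be an oriented orthonormal frame of the slices, parallel along $\partial_t$. We regard it as an isometry from $(T\Sigma,\gamma)$ to $(T\Sigma,h)$, initially equal to $h^{-1/2}$. Frame indices then refer to a local $\gamma$-orthonormal coframe $\theta^I$, and $D$ acts on them.

The connection forms $\varpi^I{}_0=K^I$ and $\varpi^I{}_J=-\epsilon_{IJL}\Gamma^L$ have no $\dd t$ component. Define the self-dual connection and its curvature on the slices by
\[
A^I=\Gamma^I+iK^I,\qquad \mathcal F^I=\dd A^I+\tfrac12\epsilon_{IJL}A^J\wedge A^L .
\]
Such variables are known to give symmetric hyperbolic systems~\cite{ILR}. We derive the version needed here. Cartan's equations give $\partial_te_J=-K_{LJ}e_L$ and
\[
\dd t\wedge\partial_tA^I+\mathcal F^I=-\tfrac12\epsilon_{IJL}\Omega^{JL}+i\Omega^I{}_0,
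\]
where $\Omega$ is the spacetime curvature form. In components,
\begin{equation}\label{EB}
\mathcal E_{IJ}\equiv(\partial_tA^I)(e_J)=\mathsf H_{JI}-i\mathsf P_{IJ},\qquad
\mathcal B_{IJ}\equiv\tfrac12\epsilon_{JPQ}\mathcal F^I(e_P,e_Q)=\mathsf P_{IJ}+\mathsf S_{IJ}+i\mathsf H_{IJ},
\end{equation}
with
\[
\mathsf P_{IJ}=R_{I0J0},\qquad \mathsf H_{IJ}=\tfrac12\epsilon_{JPQ}R_{I0PQ},\qquad \mathsf S_{IJ}=R_{IJ}-\tfrac12(R_{LL}+R_{00})\delta_{IJ}.
\]
The symmetries of the Riemann tensor imply that $\mathsf P$ is symmetric, $\tr\mathsf P=R_{00}$, $\tr\mathsf H=0$ and $\mathsf H_{JI}-\mathsf H_{IJ}=\epsilon_{IJL}R_{0L}$. Hence
\begin{equation}\label{selfdual}
\mathcal E_{IJ}=-i\mathcal B_{IJ}+i\mathsf S_{IJ}+\epsilon_{IJL}R_{0L}.
\end{equation}
Moreover, the trace and the antisymmetric part of $\mathcal B$ are linear in the Ricci tensor.

Choose a reference scale factor $b(t)>0$. Let $\dd\eta=\dd t/b$, let a prime denote $\partial_\eta$, and set $\HH=b'/b$. The Friedmann metric with this scale factor has connection $A_b^I=\Gamma_\gamma^I+i\HH\theta^I$. Our unknowns are $\psi$ and the scale invariant quantities
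\begin{gather*}
f_{IJ}=b\,\theta^I(e_J)=\delta_{IJ}+x_{IJ},\qquad \beta_{IJ}=b\,(A^I-A^I_b)(e_J),\\
p=\psi',\qquad v_I=b\,e_I(\psi),\qquad Z_n=b\,(E_n+iB_n),
\end{gather*}
where $E_n$ and $B_n$ are the electric and magnetic fields in the frame. We also use
\[
k=bK-\HH\one=\HH x+\operatorname{Im}\beta,\qquad W=b^2\mathcal B,\qquad \mathcal J_{IJ}=b^2(i\mathsf S_{IJ}+\epsilon_{IJL}R_{0L}).
\]
By Eq.~(\ref{einstein}), $\mathcal J$ is a quadratic form in $(p,v,Z)$ with coefficients smooth in $\psi$.

Write $\hat D_I=f_{JI}D_J$, and let $\hcurl$ be the curl formed with $\hat D$, acting on the last index. Set $(X\times Y)_{IJ}=\epsilon_{ILS}\epsilon_{JPQ}X_{LP}Y_{SQ}$, so that $\one\times Y=(\tr Y)\one-Y^{\mathsf T}$. A star denotes a real bilinear contraction with constant coefficients. In the frame, the Levi-Civita connection of $h$ differs from $D$ by terms algebraic in $\operatorname{Re}\beta$. The curvature of $A_b$ is $\frac12(1-\HH^2)\epsilon_{IJL}\theta^J\wedge\theta^L$. Expanding $\mathcal F$ about $A_b$ therefore gives
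\begin{equation}\label{W}
W=\hcurl\beta+i\HH f\times\beta+\tfrac12(1-\HH^2)f\times f+\beta*\beta .
\end{equation}
The frame equation, Eq.~(\ref{selfdual}) and the matter equations become
\begin{subequations}\label{sys}
\begin{align}
x'&=-fk,\qquad \psi'=p,\\
\beta'&=-iW-i\HH'f+\mathcal J-\beta k,\\
p'&=\hat D_Iv_I-2\HH p+k*p+\beta*v+\Upsilon_\psi(v_I,v_I)-\Upsilon_\psi(p,p),\\
v'&=\hat Dp-kv,\\
Z'&=-i\hcurl Z-\HH Z+k*Z+\beta*Z .
\end{align}
\end{subequations}
For a constant $\psi_0$, let $U=(x,\beta,p,v,Z,\psi-\psi_0)$. The system has the form
\begin{equation}\label{shs}
U'=\mathsf A^I\hat D_IU+\mathcal R(\eta,U),
\end{equation}
where the $\mathsf A^I$ are constant symmetric matrices and $\mathcal R$ is a smooth pointwise function. The signature of $G$ affects only $\mathcal R$.

We shall use three standard facts about such systems~\cite{Taylor}.

(a) Integration by parts and the commutator estimates give $|(\mathsf A^Ix_{JI}D_JU,U)_s|\lesssim\|U\|_{C^1}\|U\|_s^2$. A smooth pointwise function vanishing to second order at $U=0$ has $H^s$ norm $\lesssim\|U\|_{L^\infty}\|U\|_s$ when $U$ is bounded. The constants are independent of $N$, since $Z$ enters only linearly or through sums over $n$ of bilinear terms.

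(b) Define $\|u\|_{s,\nu}^2=\sum_{j\leq s}\nu^{2j}\|D^ju\|_0^2$ for $0<\nu\leq1$. The curvature of $\gamma$ is parallel, so commuting $D^j$ with $\mathsf A^ID_I$ produces only terms in $D^{j-1}u$. Thus $|(\mathsf A^ID_Iu,u)_{s,\nu}|\leq c_s\nu\|u\|^2_{s,\nu}$.

(c) Suppose that $\|U\|_{C^1}$ is bounded and $|x|\leq1/2$ on a bounded time interval. By (a) and Gronwall's inequality, all Sobolev norms are bounded there. The fields extend smoothly to the end of the interval, where they obey the constraints. Local existence then continues the Gaussian foliation further. It is therefore enough to prove a priori estimates for solutions of the Einstein equations.

\subsection{Initial data}\label{sec:data}

The contracting Milne universe has $b=-t$, constant $\psi=\psi_0$ and $F_n=0$. At $b=1$ its data are $h=\gamma$ and $K=-\gamma$. Nearby solutions of the constraints are produced by the conformal method~\cite{CB}. The free data $\mathfrak d$ consist of $\bar h-\gamma$ and $\psi-\psi_0$ in $H^{s+1}$, and of a symmetric tensor, a field $\bar\pi$ and closed electric and magnetic two-forms in $H^s$. Let $\bar T$ be the $\bar h$-traceless part of the tensor. Keep the two-forms fixed and put
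\[
h=\chi^4\bar h,\qquad K=-h+\chi^{-2}(\bar T+\bar L\mathsf Y),\qquad \partial_t\psi=\chi^{-6}\bar\pi,
\]
where $\bar L$ is the conformal Killing operator of $\bar h$. The constraints read
\begin{gather*}
\operatorname{div}_{\bar h}(\bar T+\bar L\mathsf Y)=\bar\jmath,\\
-8\bar\nabla^2\chi+\bar R\chi+6\chi^5=\big[|\bar T+\bar L\mathsf Y|^2+G(\bar\pi,\bar\pi)\big]\chi^{-7}+\bar h^{ij}G(\partial_i\psi,\partial_j\psi)\chi+2\big(|\bar E|^2+|\bar B|^2\big)\chi^{-3}.
\end{gather*}
The current $\bar\jmath$ is quadratic in the matter data and independent of $\chi$. At $\mathfrak d=0$, the linearized operators are $\operatorname{div}\bar L$ and $8\Delta+24$. Both are invertible, because $\gamma$ has no conformal Killing fields.

The implicit function theorem gives a unique small $(\chi-1,\mathsf Y)$ for each small $\mathfrak d$. It depends smoothly on $\mathfrak d$, also when the two-forms take values in $\ell^2$, and it is a smooth field when $\mathfrak d$ is. In particular, for fixed smooth $\mathfrak d$, the free data $\varepsilon\mathfrak d$ give a perturbation of size $O(\varepsilon)$ with
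\begin{equation}\label{qfree}
q\equiv\langle\partial_t\psi\rangle=\varepsilon\langle\bar\pi\rangle+O(\varepsilon^2).
\end{equation}
The constraints thus leave the direction of $q$ free.

\section{Cosmological solutions}

\subsection{Homogeneous solutions}\label{sec:hom}

Let $g=b^2(-\dd\eta^2+\gamma)$, with radiation of density $3M/b^4$. The scalars $\psi_b$ follow a geodesic of $G$ with affine parameter $\int\dd\eta/b^2$ and tangent $V=b^2\psi_b'$. The Friedmann equation is
\begin{equation}\label{fried}
b'^2=b^2+M+\frac{G(V,V)}{6b^2}.
\end{equation}
If $G(V,V)=-6C^2$ with $C>0$, then
\begin{equation}\label{bounce}
b^2=\sqrt{C^2+M^2/4}\,\cosh2\eta-\frac M2 .
\end{equation}
These are the open anomalous solutions of Ref.~\cite{FFPP}, written in conformal time. The proper length covered in field space is
\[
\sqrt6\,C\int_{-\infty}^\infty\frac{\dd\eta}{b^2}=\sqrt6\Big(\frac\pi2+\arctan\frac M{2C}\Big).
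\]
We call the solution \emph{regular} if the geodesic exists on a closed interval of this length. For $M=0$ the length is $\ell_0=\sqrt6\,\pi/2$.

A timelike vector $q$ at $\psi_0$ will be called \emph{admissible} if the geodesic that it generates exists for proper lengths in $[0,\ell_0]$. This is an open condition, and it can be made explicit. Put
\[
y_1=\frac{|q^\Psi|}{\phi_0|q|},\qquad y_2=\frac{|q^\xi|}{\sqrt{\phi_0}\,|q|},\qquad z=\frac\phi{\phi_0}.
\]
Conservation of the momenta of $\Psi$ and $\xi$ gives $\kappa^2(\dd\sigma/\dd\ell)^2=1+y_2^2z+y_1^2z^2$, so $\sigma$ is monotonic. If it decreases, the geodesic exists for all $\ell>0$. If it increases, the geodesic ends when $z=\infty$. Integrating, $q$ is admissible exactly when it is timelike and
\begin{equation}\label{cone}
q^\sigma<0\qquad\text{or}\qquad
\kappa\ln\frac{2+y_2^2+2\sqrt{1+y_1^2+y_2^2}}{y_2^2+2y_1}>\frac{\sqrt6\,\pi}{2}.
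\end{equation}
The logarithm is infinite when $y_1=y_2=0$. Every nonzero vector along the dilaton axis is therefore admissible.

If instead $G(V,V)=6C^2$ and $M=0$, the contracting solution is
\begin{equation}\label{crunch}
b^2=C\sinh(-2\eta),\qquad\eta<0,
\end{equation}
and the length covered in field space diverges as $\eta\to0$. In the anomalous theory, a spacelike geodesic obeys $\kappa^2(\dd\sigma/\dd\ell)^2=-1+y_2^2z+y_1^2z^2$, which implies $\dd^2\sigma/\dd\ell^2\geq1/(2\kappa^2)$. It reaches $z=\infty$ at finite length. Hence, for $M=0$, the dilaton of the homogeneous solution is unbounded above whenever the initial direction is non-null and not admissible.

\subsection{Radiation from Maxwell fields}

To use the solutions with $M>0$ as references, we need Maxwell fields whose total stress tensor is exactly that of the fluid. Let $u_n$ be a real orthonormal basis of coexact one-forms with $\curl u_n=l_nu_n$. We claim that there are rapidly decreasing numbers $a_n$ such that
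\begin{equation}\label{iso}
\sum_na_n^2\,u_n\otimes u_n=M\gamma .
\end{equation}
The argument is the one behind Selberg's pre-trace formula, in its finite propagation form~\cite{CGT}. Let $\rho$ be the injectivity radius of $\Sigma$. Choose a real even Schwartz function $j$, with $j(l_1)\neq0$, whose Fourier transform is supported in $(-\rho/2,\rho/2)$. The operator $\curl^2j(\sqrt\Delta)^2$ has the smooth kernel $\sum_nl_n^2j(l_n)^2u_n\otimes u_n$. It is also a superposition of the operators $\curl^2\cos(\tau\sqrt\Delta)$ with $|\tau|<\rho$. By finite propagation speed, its kernel on the diagonal equals that of the same operator on hyperbolic space, and so is a constant multiple of $\gamma$. The constant is positive because the trace is positive. Taking $a_n$ proportional to $l_nj(l_n)$ proves Eq.~(\ref{iso}).

Now set
\begin{equation}\label{Zb}
Z_{b,n}=b^{-1}a_n\ee^{-il_n\eta}u_n .
\end{equation}
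Each of these fields solves Maxwell's equations. Its electric and magnetic parts are parallel, so its Poynting vector vanishes, and $E_n\otimes E_n+B_n\otimes B_n$ has components $b^{-4}a_n^2u_n\otimes u_n$. By Eq.~(\ref{iso}), the total stress tensor is isotropic with density $3M/b^4$. We have thus obtained an exact solution $U_b$ of Eq.~(\ref{sys}), with $x=\beta=v=0$ and $Z_b$ in $H^s(\ell^2)$ for every $s$. It serves only for comparison. The solutions in our theorems have $Z_n=0$ for $n>N$.

\subsection{The contracting phase}

Fix one of the homogeneous solutions above, on an interval $(-\infty,\eta_1]$ where $b>0$ and $\psi_b$ is bounded. On this interval,
\begin{equation}\label{refbounds}
|\HH+1|+|\HH'|+|p_b|\lesssim\ee^{2\eta},\qquad\|Z_b\|_{s+1}\lesssim\ee^\eta .
\end{equation}
Let $w=U-U_b$ and $m=\langle p\rangle-p_b$.

\begin{proposition}\label{pr:con}
Let $\mu_*<\mu<2$ and let $s\geq4$ be even. There is $\vartheta_0>0$ with the following property. If smooth data at any time $\eta_0\leq\eta_1$ obey the constraints and
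\begin{equation}\label{vartheta}
\vartheta\equiv\ee^{-\mu\eta_0}\|w(\eta_0)\|_s+\ee^{-2\eta_0}|m(\eta_0)|\leq\vartheta_0,
\end{equation}
then the Gaussian solution exists on $[\eta_0,\eta_1]$ and satisfies $\|w(\eta)\|_s\lesssim\vartheta\,\ee^{\mu\eta}$. The constants are uniform over references for which Eq.~(\ref{refbounds}) and the bound on $\psi_b$ are uniform.
\end{proposition}

\begin{proof}
Subtracting the equation for $U_b$ from Eq.~(\ref{shs}) gives
\begin{equation}\label{weq}
w'=\mathcal Lw+\mathsf A^Ix_{JI}D_Jw+\mathcal R_1,\qquad\|\mathcal R_1\|_s\lesssim(\ee^\eta+\|w\|_s)\|w\|_s,
\end{equation}
as long as $\|w\|_s$ is small. Here $\mathcal L$ is the linearization about the contracting Milne universe. The bound holds because $\mathcal R_1$ is a smooth pointwise function of $w$ that vanishes at $w=0$, and its linear part is $O(\ee^\eta)$ by Eq.~(\ref{refbounds}). Setting $\HH=-1$ in Eqs.~(\ref{W}) and (\ref{sys}), we find that $\mathcal L$ generates
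\begin{gather*}
x'=x-\operatorname{Im}\beta,\qquad\beta'=-i\curl\beta+\beta^{\mathsf T}-(\tr\beta)\one,\qquad\delta Z'=-i\curl\delta Z+\delta Z,\\
\delta p'=2\,\delta p+D_Iv_I,\qquad v'=D\,\delta p,\qquad\delta\psi'=\delta p,
\end{gather*}
where $\delta$ denotes the difference from the reference.

The map $\beta\mapsto\beta^{\mathsf T}-(\tr\beta)\one$ is symmetric. Its eigenvalues are $1$, $-1$ and $-2$, on symmetric traceless, antisymmetric and pure trace tensors respectively. The gravitational and Maxwell variables therefore grow at rate at most $1$, apart from the triangular coupling of $x$ to $\beta$.

For the scalars, let $Y_j$ be orthonormal nonconstant eigenfunctions of $\Delta$, with eigenvalues $\lambda_j=r_j^2$. Expand each field space component as
\[
\delta p=m+\sum_jp_jY_j,\qquad v=\sum_jv_jr_j^{-1}DY_j+v^\perp,
\]
with $v^\perp$ divergence free. Under $\mathcal L$,
\[
m'=2m,\qquad p_j'=2p_j-r_jv_j,\qquad v_j'=r_jp_j,\qquad(v^\perp)'=0 .
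\]
For $0<c_j<1$, the form $Q_j=p_j^2+v_j^2-2c_jp_jv_j$ obeys
\[
Q_j'=2Q_j+2(1-c_jr_j)(p_j^2-v_j^2),\qquad\sqrt{1-c_j^2}\;|p_j^2-v_j^2|\leq Q_j .
\]
So $Q_j^{1/2}$ grows at rate at most $1+|1-c_jr_j|/(1-c_j^2)^{1/2}$. Fix $\mu'\in(\mu_*,\mu)$. For $r_j\neq1$ choose $c_j=\min(r_j,1/r_j)$, which gives the rate $1+\sqrt{\max(0,1-\lambda_j)}\leq\mu_*$. For $r_j=1$ choose $c_j$ so close to $1$ that the rate is below $\mu'$. The spectrum is discrete, so $\sup_jc_j<1$.

Define
\[
\mathcal N^2=\sum_j(1+\lambda_j)^sQ_j+\|(1+\Delta)^{s/2}v^\perp\|_0^2+\|\beta\|_{s,\nu}^2+\|\delta Z\|_{s,\nu}^2+\nu^2\|x\|_{s,\nu}^2+\nu^2\|\delta\psi\|_{s,\nu}^2 .
\]
For fixed $\nu$, the quantity $\mathcal N+|m|$ is equivalent to $\|w\|_s$. By (b) and the factors $\nu^2$, the curls and the couplings of $x$ to $\beta$ and of $\delta\psi$ to $\delta p-m$ contribute $O(\nu)\mathcal N^2$ to $(\mathcal N^2)'$. We fix $\nu$ so small that the total contribution of $\mathcal L$ is at most $2\mu\mathcal N^2+O(|m|\mathcal N)$.

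The second term in Eq.~(\ref{weq}) does not involve $m$, and it contributes $O(\|x\|_s\mathcal N^2)$. For the diagonal terms of $\mathcal N^2$ this follows as in (a), since $(1+\Delta)^{s/2}$ is a differential operator with scalar principal symbol. For the cross terms, $c_j\lesssim(1+\lambda_j)^{-1/2}$, so only the $H^{s-1}$ norm of $x*Dw$ is needed. Taking also the mean of the equation for $\delta p$, we obtain, in the integrated sense,
\begin{align*}
\mathcal N'-\mu\mathcal N&\lesssim|m|+(\ee^\eta+\|w\|_s)\|w\|_s,\\
|m|'-2|m|&\lesssim(\ee^\eta+\|w\|_s)\|w\|_s .
\end{align*}
Let $y=\ee^{-\mu\eta}\mathcal N+\ee^{-2\eta}|m|$. Then $\|w\|_s\lesssim\ee^{\mu\eta}y$. As long as $y$ stays below a small fixed constant,
\[
y'\lesssim\big[\ee^{(2-\mu)\eta}+\ee^{(\mu-1)\eta}\big]y .
\]
Since $1<\mu<2$, the bracket is integrable on $(-\infty,\eta_1]$. Hence $y\lesssim y(\eta_0)\lesssim\vartheta$, uniformly in $\eta_0$. For small $\vartheta_0$ this improves the assumed bound on $y$, and (c) completes the proof.
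\end{proof}

\subsection{The expanding phase}

Take now the expanding Milne universe as the reference, $b=t=\ee^\eta$, and let $X=(k,W,p,v,Z)$. The next result is the counterpart of the stability theorems of Refs.~\cite{AM,BFK,FU} for an indefinite $G$, which they do not cover. Its proof uses a corrected scalar energy as in Refs.~\cite{CBM,FU}. It also interpolates between low order decay and crude high order growth, a device used in Ref.~\cite{FRS}.

\begin{proposition}\label{pr:exp}
Let $s$ be sufficiently large, depending on $\Sigma$, and let $\psi_0$ lie in a compact set. There are $\delta_0,c_1>0$ such that smooth data at $\eta=0$, obeying the constraints and $\|U\|_s=\delta\leq\delta_0$, have a Gaussian development for all $\eta\geq0$ with
\[
\|U\|_{C^1}\lesssim\delta,\qquad\|X\|_{C^1}\lesssim\delta\,\ee^{-c_1\eta}.
\]
The field $\psi$ tends uniformly to a constant. Both $g$ and $\tilde g$ are future causally geodesically complete.
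\end{proposition}

\begin{proof}
Assume $\|U\|_{C^1}\leq\delta_1$, with $\delta_1$ small and to be chosen after $s$. The undifferentiated linear term of Eq.~(\ref{shs}) has constant coefficients. By (a) and (b), with $\nu$ and then $\delta_1$ small,
\begin{equation}\label{high}
\|X\|_{s-1}\lesssim\|U\|_s\lesssim\delta\,\ee^{\Lambda\eta},
\end{equation}
where the exponent $\Lambda$ is independent of $s$.

We next estimate $X$ in $L^2$. The identity $\partial_t\mathcal F=\dd_A\partial_tA$, together with $\partial_te_J=-K_{LJ}e_L$, gives
\[
W'=-(\tr k)W+Wk+\big[\hcurl+\beta*{}+i(\one+k)\times{}\big](-iW+\mathcal J).
\]
By the remark after Eq.~(\ref{selfdual}), $\one\times W+W$ is quadratic in $(p,v,Z)$. Also $|\mathcal J|+|D\mathcal J|\lesssim\delta_1|X|$. The equation for $k$ follows from $\partial_tK=\operatorname{Im}\mathcal E-K^2$. Up to errors bounded pointwise by $O(\delta_1)|X|$, we therefore have
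\begin{gather*}
W'=-i\hcurl W-W,\qquad k'=-k-\operatorname{Re}W,\qquad Z'=-i\hcurl Z-Z,\\
p'=\hat D_Iv_I-2p,\qquad v'=\hat Dp .
\end{gather*}
Integration by parts with $\hat D$ produces errors $O(\delta_1)\|X\|_0^2$.

Let $\tilde\psi=\psi-\langle\psi\rangle$. Since $v=\hat D\psi$, the Poincar\'e inequality gives $\|\tilde\psi\|_0\leq2\lambda_1^{-1/2}\|v\|_0$. Up to the same errors,
\[
(p,\tilde\psi)_0'\leq\|p\|_0^2-2(p,\tilde\psi)_0-\|v\|_0^2\leq(1+8/\lambda_1)\|p\|_0^2-\tfrac12\|v\|_0^2 .
\]
For small $c>0$, the energy
\[
\mathcal I=\|k\|_0^2+4\|W\|_0^2+\|Z\|_0^2+\|p\|_0^2+\|v\|_0^2+2c\,(p,\tilde\psi)_0
\]
is equivalent to $\|X\|_0^2$ and satisfies
\[
\mathcal I'\leq-\|k\|_0^2-7\|W\|_0^2-2\|Z\|_0^2-(4-2c-16c/\lambda_1)\|p\|_0^2-c\|v\|_0^2+O(\delta_1)\|X\|_0^2 .
\]
Thus $\|X\|_0\lesssim\delta\,\ee^{-c_0\eta}$, with $c_0>0$ depending only on $\Sigma$. Interpolation with Eq.~(\ref{high}) gives
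\[
\|X\|_{C^1}\lesssim\|X\|_3\lesssim\delta\exp\Big[-c_0\eta+\frac{3(c_0+\Lambda)}{s-1}\,\eta\Big].
\]
For large $s$, this is $\lesssim\delta\,\ee^{-c_1\eta}$ with $c_1=c_0/2$.

By Eq.~(\ref{sys}) with $\HH'=0$, the $C^1$ norms of $x'$, $\beta'$ and $\psi'$ are $\lesssim\|X\|_{C^1}$. Integrating in time gives $\|U\|_{C^1}\lesssim\delta$. For $\delta_0\ll\delta_1$ this closes the bootstrap, and (c) gives global existence. The field $\psi$ converges because $p$ is integrable in time. Its limit is constant because $v\to0$.

For completeness of geodesics, note that $K=(\one+k)/t$ is positive definite. Along a causal geodesic of $g$ with affine parameter $\tau$, we have $\dd^2t/\dd\tau^2\leq0$. So $\dd t/\dd\tau$ is bounded, and $\tau\to\infty$ with $t$. Null completeness passes to $\tilde g$, because $\phi$ is bounded above and below.

A timelike geodesic of $\tilde g$ obeys $\nabla_u(\mathsf mu)=-\nabla\mathsf m$, where $\mathsf m=\phi^{-1/2}$ and $u$ is its $g$-unit tangent. Since $K>0$ and $u^t\geq1$, we get $\dd(\mathsf mu^t)/\dd t\leq|\partial_t\mathsf m|$. The right side is integrable, so $u^t$ is bounded. The Jordan proper time $\int\mathsf m\,\dd t/u^t$ therefore diverges.
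\end{proof}

By scale invariance, the proposition applies at any value of $b$. By time reversal, it also applies to the past of data close to the contracting Milne universe. From now on $s$ is a fixed even integer for which both propositions hold.

\subsection{Anomalous case with radiation}

We call a maximal development a \emph{regular bounce} if it has the following properties.
\begin{enumerate}
\item It is covered by Gaussian coordinates with $t\in\mathbb R$, and it is future and past causally geodesically complete in both frames.
\item The dilaton lies between two positive constants, and $\psi$ tends uniformly to constants $\psi_\pm$ as $t\to\pm\infty$.
\item The curvature components of $g$ and $\tilde g$ in the frame $(\partial_t,e_I)$ are bounded.
\item The expansion $\tr K$ changes sign exactly once along each normal geodesic.
\end{enumerate}

\begin{theorem}\label{th:rad}
Fix a regular solution (\ref{bounce}), with any $M\geq0$, and let $\mu_*<\mu<2$. There are $\eta_*,\vartheta_0>0$ such that all smooth data obeying the constraints and Eq.~(\ref{vartheta}), at any time $\eta_0\leq-\eta_*$, develop into a regular bounce. For each such $\eta_0$ and all sufficiently large finite $N$, these data contain a nonempty open set.
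\end{theorem}

\begin{proof}
At a given time, one may replace the reference by the Milne universe with the same value of $b$ and the same sign of $\HH$. This changes $\beta$ by $i(\HH\mp1)f$ and leaves $f$, $p$, $v$ and $Z$ unchanged. Taking $\psi_0=\psi_b(\eta)$, the deviation from Milne is thus $\lesssim\|w(\eta)\|_s+\ee^{-|\eta|}$ for large $|\eta|$.

Choose $\eta_*$ so that the second term accounts for at most $\delta_0/2$ when $|\eta|\geq\eta_*$. Apply Proposition~\ref{pr:con} with $\eta_1=\eta_*$, and decrease $\vartheta_0$ so that the first term accounts for at most $\delta_0/2$ on $[\eta_0,\eta_*]$. Proposition~\ref{pr:exp} then applies to the future of $\eta_*$ and to the past of $\eta_0$. The resulting spacetime is globally hyperbolic and complete, so it is the maximal development. This proves properties 1 and 2.

Property 3 follows from Eqs.~(\ref{EB}), (\ref{W}) and (\ref{sys}). They express both curvatures through $U$ and $DU$, which are bounded, and through $b^{-2}$, which is bounded as well.

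Outside $[\eta_0,\eta_*]$ the sign of $\tr K$ is fixed by Proposition~\ref{pr:exp}. Inside, $b\tr K=3\HH+\tr k$, and both $k$ and $k'$ are $O(\vartheta)$. The function $\HH$ has a single simple zero and tends to $\pm1$. This proves property 4 for small $\vartheta_0$.

Finally, rescale the reference data at $\eta_0$ so that $\tr K=-3$. After increasing $\eta_*$, they are small free data in the sense of Sec.~\ref{sec:data}, with $\chi=1$ and $\mathsf Y=0$. Discard the Maxwell fields with $n>N$ and solve the constraints again. As $N\to\infty$, the resulting data converge to the reference data. For large $N$ they satisfy Eq.~(\ref{vartheta}) strictly, and so do all nearby data.
\end{proof}

Radiation dominates Eq.~(\ref{fried}) for $C^2/M\ll b^2\ll M$, which is a range of about $\ln(M/C)$ e-folds. The theorem therefore gives inhomogeneous complete bounces followed by a radiation era of any prescribed length.

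\subsection{Anomalous case near the vacuum}

We now drop any assumption of closeness to a given bounce. For smooth data obeying the constraints, set $\psi_0=\langle\psi\rangle$, $q=\langle\partial_t\psi\rangle$ and
\[
\varepsilon=\|h-\gamma\|_{s+1}+\|K+\gamma\|_s+\|\psi-\psi_0\|_{s+1}+\|\partial_t\psi\|_s+\|(E,B)\|_s .
\]
The mean curvature need not be constant.

\begin{theorem}\label{th:main}
Let $1<\alpha<2/\mu_*$, and let $\mathcal K$ be a compact set of admissible unit vectors in the tangent bundle of field space. There is $\varepsilon_*>0$ such that all data with
\[
0<\varepsilon\leq\varepsilon_*,\qquad|q|\geq\varepsilon^\alpha,\qquad(\psi_0,q/|q|)\in\mathcal K
\]
develop into a regular bounce, with bounds on $\phi$ that are independent of the data.

Let $w$ be the deviation from the solution (\ref{bounce}) that has $M=0$, and has $\psi_b=\psi_0$ and $\psi_b'=q$ at the time $\eta_0<0$ when $b=1$. For $\mu_*<\mu<2/\alpha$, any fixed $\eta_1$ and small enough $\varepsilon$,
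\begin{equation}\label{conv}
\|w(\eta)\|_s\lesssim\varepsilon^{1-\alpha\mu/2}\,\ee^{\mu\eta},\qquad\eta_0\leq\eta\leq\eta_1 .
\end{equation}
As $\varepsilon\to0$, $\psi_-$ approaches $\psi_0$, and $\psi_+$ approaches the end of the geodesic of length $\ell_0$ generated by $q$.
\end{theorem}

\begin{proof}
The reference has $C=|q|/\sqrt6\lesssim\varepsilon$ and $\cosh2\eta_0=1/C$. Hence $\ee^{2\eta_0}$ is comparable to $|q|$, and $\eta_0\to-\infty$ as $\varepsilon\to0$. Its field space geodesic has length less than $\ell_0$ after $\eta_0$ and length $O(C)$ before $\eta_0$. The reference is therefore regular and remains in a fixed compact set. After rescaling to $C=1$, all these references have the same function $b$, so Eq.~(\ref{refbounds}) holds uniformly.

By construction $m(\eta_0)=0$. Since $\HH(\eta_0)+1=O(C^2)$, we also have $\|w(\eta_0)\|_s\lesssim\varepsilon$. Thus
\[
\vartheta\lesssim\varepsilon\,|q|^{-\mu/2}\leq\varepsilon^{1-\alpha\mu/2}\to0 .
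\]
Theorem~\ref{th:rad} gives the regular bounce, with uniform constants, and Proposition~\ref{pr:con} gives Eq.~(\ref{conv}).

Proposition~\ref{pr:exp}, applied at $\eta_0$, gives $\psi_--\psi_0=O(\varepsilon)$. Applied at a large fixed $\eta_1$, it gives $|\psi_+-\psi_b(\eta_1)|\lesssim\ee^{-\eta_1}+o(1)$. Let $\varepsilon\to0$ and then $\eta_1\to\infty$.
\end{proof}

\begin{theorem}\label{th:iff}
Fix $\psi_0$ and smooth free data $\mathfrak d$ for which $\langle\bar\pi\rangle$ is not null, that is, $G(\langle\bar\pi\rangle,\langle\bar\pi\rangle)\neq0$ at $\psi_0$. Consider the developments of $\varepsilon\mathfrak d$ as $\varepsilon\downarrow0$.
\begin{enumerate}
\item If $\langle\bar\pi\rangle$ is timelike and satisfies Eq.~(\ref{cone}), they are regular bounces for all small $\varepsilon$, with $\phi$ and $1/\phi$ bounded uniformly.
\item Otherwise, the supremum of $\phi$ over the development tends to infinity.
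\end{enumerate}
\end{theorem}

\begin{proof}
By Eq.~(\ref{qfree}), $|q|$ is comparable to $\varepsilon$, and the direction of $q$ converges to that of $\langle\bar\pi\rangle$. Admissibility is an open condition, so the first statement follows from Theorem~\ref{th:main}.

For the second, match a reference as in the previous proof, using Eq.~(\ref{crunch}) if $q$ is spacelike. Again $\vartheta\lesssim\varepsilon^{1-\mu/2}$. After rescaling, the references converge to the homogeneous solution that leaves $\psi_0$ at $\eta=-\infty$ in the direction $\langle\bar\pi\rangle$. By Sec.~\ref{sec:hom}, its dilaton exceeds any given number at some time $\eta_1$ up to which it is still smooth. The nearby references obey uniform bounds on $(-\infty,\eta_1]$. Proposition~\ref{pr:con} shows that the dilaton of the actual solution exceeds the same number for all small $\varepsilon$.
\end{proof}

The consequence is simplest when $\Psi$ and $\xi$ are constant, which is a consistent truncation. The only condition is then $\langle\bar\pi^\sigma\rangle\neq0$. Whatever the gravitational waves, electromagnetic fields and dilaton inhomogeneities contained in $\mathfrak d$, \emph{every direction outside this one hyperplane leads to a regular bounce at small amplitude}. If $\mathfrak d$ is drawn from any probability law that gives the hyperplane measure zero, the probability of a regular bounce tends to one as $\varepsilon\to0$. Moreover,
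\begin{equation}
\frac{\phi_+}{\phi_-}\to\exp\Big(\pm\frac{\sqrt6\,\pi}{2\kappa}\Big),
\end{equation}
with the sign of $\langle\bar\pi^\sigma\rangle$. For $\omega=-3$, the effective gravitational coupling changes by the factor $\ee^{\mp\pi}$, independently of all other features of the data.

\subsection{Normal case}

Proposition~\ref{pr:con} does not use the signature of $G$. It therefore also describes the case $\omega>-3/2$, which includes the strict string value $\omega=-1$. Take $\Psi$ and $\xi$ constant, $N=0$ and $\langle\bar\pi^\sigma\rangle\neq0$. The rescaled developments of $\varepsilon\mathfrak d$ then converge to the solution (\ref{crunch}), in every Sobolev norm, at each fixed $\eta<0$.

Theorem~1.1 of Ref.~\cite{FU} states that Einstein-scalar data sufficiently close to those of this solution collapse to a curvature singularity, at which all causal geodesics are incomplete. It applies to our developments for small $\varepsilon$. The generic outcome in the dilaton theory is thus a Friedmann-like crunch in the Einstein frame for $\omega>-3/2$, and a regular bounce for $\omega<-3/2$.

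\section{The null energy condition}

For $\omega>-3/2$ the metric $G$ is positive, and Eq.~(\ref{einstein}) gives $R_{\mu\nu}u^\mu u^\nu\geq0$ for every causal vector $u$. Hawking's theorem~\cite{HE} then bounds the length of all future timelike curves that leave a compact slice with $\tr K<0$. If $\phi$ is bounded away from zero, their Jordan lengths are bounded as well. No data near the contracting Milne universe can then develop into a regular bounce, whatever the matter fields. The same argument applies to vacuum perturbations for any $\omega$. Some lower bound on the scalar field is therefore unavoidable in Theorem~\ref{th:main}.

For $\omega<-3/2$ the dilaton violates the null energy condition, and one may ask how large the initial violation must be. In a flat homogeneous model, shear adds a positive constant to $G(V,V)$ in the Friedmann equation. The ratio of shear energy to negative scalar energy is conserved, and a bounce requires it to be less than one.

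The present situation is different. Take free data consisting of $\varepsilon$ times a transverse traceless tensor, and of a constant $\bar\pi^\sigma=\varepsilon^{\alpha'}$ with $1<\alpha'<2/\mu_*$. Theorem~\ref{th:main} applies with any $\alpha\in(\alpha',2/\mu_*)$. The initial ratio of the integrated energies is of order $\varepsilon^{2-2\alpha'}$, which is arbitrarily large. The universe nevertheless bounces, and by Eq.~(\ref{conv}) the rescaled shear at the bounce tends to zero with $\varepsilon$. When $\lambda_1\geq1$, the initial negative energy may be almost as small as the square of the shear energy.

\section{Conclusions}

The open bounces of Ref.~\cite{FFPP} do not require a homogeneous initial state or a separate smoothing phase. On any closed oriented hyperbolic three-manifold, the mean scalar velocity outgrows every other perturbation of the contracting Milne universe. When it lies in the cone (\ref{cone}), it drives the solution to an exact Friedmann bounce, and the spacetime is complete in both frames with a finite, positive dilaton. In the dilaton theory this happens for all perturbation directions outside a hyperplane. With the axion and the RR scalar, the cone is the exact criterion among non-null directions.

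The scope of these results should be kept in mind. They are classical, and the dilaton remains a ghost in the Einstein frame. They concern small amplitudes and compact hyperbolic sections, and the gap between growth rates is absent for flat sections. The limit selected by generic data has $M=0$. A long radiation era is obtained for an open set of data with many Maxwell fields, but it is not shown to be generic, and perfect fluids are not treated. The behavior for null $q$, and for $|q|$ of order $\varepsilon^{2/\mu_*}$ or smaller, remains open.

\end{document}
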